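# Major outbreaks in the critical evoSI epidemic: sharp asymptotics for every sign of Δ

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the critical evoSI epidemic on a configuration model with exponential degree tails, Chen, Hou, Ma and Yao proved that a major outbreak has probability $(C+o(1))n^{-1/3}$ if a parameter $\Delta$ is positive, and $o(n^{-1/3})$ if it is negative. We show that for $\Delta<0$ the probability is exponentially small, and we find the sharp rate for small outbreak fractions. We settle the case $\Delta=0$, where new orders such as $n^{-2/5}$ and $n^{-3/7}$ occur. For $\Delta\ne0$ we need only three moments, and we cover the whole critical window.

## 1. Results

### 1.1 The model and earlier work

Consider the configuration multigraph on $n$ vertices with degrees $d_i=d_{i,n}$. Initially one uniformly chosen vertex is infected. Each edge between a susceptible and an infected vertex transmits the infection at rate $\lambda_n$. At rate $\rho>0$ such an edge is rewired: its infected end moves to a vertex chosen uniformly from all $n$ vertices. Let $\Lambda_n$ be the number of vertices eventually infected.

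Let $D_n$ be the degree of a uniform vertex, with generating function $G_n$, factorial moments $\mu_{j,n}$ and mean $m_n$. Assume that $D_n$ converges in law to $D$, and define $G,\mu_j,m$ likewise. Put
$$\alpha=\mu_2-m,\qquad \lambda_c=\rho m/\alpha,\qquad \Delta=3\alpha-\mu_3/m,\qquad \sigma^2=\mu_3 .$$
We always assume $\alpha>0$. Then $\mathbb P(D\ge3)>0$ and $\sigma>0$.

Durrett and Yao [2] showed that $\lambda_c$ is the critical rate, and that the transition is discontinuous if $\Delta>0$ and continuous if $\Delta<0$. Ball and Britton [3] treated Erdős–Rényi graphs.

The best previous result at criticality is Theorem 1.1 of Chen, Hou, Ma and Yao [1]. It assumes $\lambda_n=\lambda_c$, a uniformly bounded exponential moment of $D_n$, and
$$\sum_k(k+1)^4\,|\mathbb P(D_n=k)-\mathbb P(D=k)|\le n^{-1/3-\delta}\quad\text{for some }\delta>0.$$
It states that $n^{1/3}\mathbb P(\Lambda_n>\varepsilon n)$ tends to a positive constant if $\Delta>0$ and $\varepsilon$ is small, and to $0$ if $\Delta<0$. Neither [1] nor [2] treats $\Delta=0$.

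### 1.2 The main theorem

Let $\beta_n=\rho/\lambda_n$, $\alpha_n=\beta_nm_n$, and
$$F_n(u)=m_n(1-u)-e^{-\alpha_nu^2/2}\big(G_n'(1-u)+\alpha_nuG_n(1-u)\big).$$
Define $F$ in the same way from $m,\alpha,G$. Then $F_n(0)=0$ and $F_n'(0)=\mu_{2,n}-m_n-\alpha_n$. As far as the moments exist,
$$F(u)=\frac{m\Delta}{2}u^2+\frac{\mu_4-6m\alpha-3\alpha^2}{6}u^3+\frac{10\alpha\mu_3-15m\alpha^2-\mu_5}{24}u^4+\cdots.\tag{1}$$

Fix an integer $r\ge1$ and set
$$\tau=n^{-1/(2r+1)},\qquad L=n^{r/(2r+1)},\qquad\text{so that}\quad L=\sqrt{n\tau}=n\tau^{r+1}=\tau^{-r}.$$
Our assumptions are a moment condition and a critical-window condition.

**(A)** $\mathbb ED_n^{r+2}\to\mathbb ED^{r+2}<\infty$ and $\lambda_n\to\lambda_c$.

**(B)** For $1\le j\le r$, the limit $a_j=\lim_n\tau^{j-r-1}F_n^{(j)}(0)/j!$ exists in $\mathbb R$.

Let $\kappa=F^{(r+1)}(0)/(r+1)!$ and $f(s)=\kappa s^{r+1}+\sum_{j=1}^ra_js^j$. For a standard Brownian motion $\mathcal B$, define
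$$\Psi(Q)=\lim_{x\downarrow0}\frac1x\,\mathbb P\big(x+f(s)+\sigma\mathcal B_s>0\text{ for all }s\in[0,Q]\big).$$
Define $\Psi(\infty)$ in the same way, using all $s\ge0$. Lemma 9 shows that the limits we use exist and lie in $(0,\infty)$.

**Theorem 1.** Assume (A) and (B).

(i) For every $y>0$, $\;L\,\mathbb P(\Lambda_n>yL^2)\to m\Psi(y/m)$.

(ii) If $\kappa>0$, there is $\varepsilon_0>0$ such that $L\,\mathbb P(\Lambda_n>\varepsilon n)\to m\Psi(\infty)$ for all $\varepsilon\in(0,\varepsilon_0)$.

(iii) If $\kappa<0$, then
$$\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\left|\frac{\log\mathbb P(\Lambda_n>\varepsilon n)}{n\varepsilon^{2r+1}}+\frac{\kappa^2}{2\mu_3m^{2r+1}}\right|=0 .$$
In particular, $\mathbb P(\Lambda_n>\varepsilon n)$ is exponentially small in $n$ for every $\varepsilon>0$.

### 1.3 Consequences

Let
$$k(s)=\frac{e^{2s^3/3}}{4^{1/3}\pi}\int_{-\infty}^\infty\frac{e^{-isy}}{\operatorname{Ai}(i2^{-1/3}y)}\,dy .$$

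**Corollary 2.** Suppose $\mathbb ED_n^3\to\mathbb ED^3<\infty$ and $n^{1/3}(\mu_{2,n}-m_n-\alpha_n)\to a\in\mathbb R$.

If $\Delta>0$, then for all small $\varepsilon>0$,
$$n^{1/3}\,\mathbb P(\Lambda_n>\varepsilon n)\to m\Big(\frac{m\Delta}{2\mu_3^2}\Big)^{1/3}k\Big(\frac{a}{(4m\Delta\mu_3)^{1/3}}\Big).$$

If $\Delta<0$, then as $n\to\infty$ and then $\varepsilon\downarrow0$,
$$\mathbb P(\Lambda_n>\varepsilon n)=\exp\Big(-(1+o(1))\frac{\Delta^2}{8m\mu_3}\,\varepsilon^3n\Big).$$

*Proof.* Apply Theorem 1 with $r=1$ and $\kappa=m\Delta/2$. Groeneboom's formula ([5]; see [6, Theorem 3.1(i)]) gives
$$\lim_{x\downarrow0}x^{-1}\,\mathbb P(x+2st+t^2+\mathcal B_t>0\text{ for all }t\ge0)=k(s).$$
To evaluate $\Psi(\infty)$, rescale time by $(\sigma/\kappa)^{2/3}$ and space by $(\sigma^4/\kappa)^{1/3}$. ∎

The hypotheses of [1] imply those of Corollary 2 with $a=0$. The next corollary includes $\Delta=0$.

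**Corollary 3.** Suppose $D$ has a finite exponential moment. Then $F$ has a zero of finite order $r+1\ge2$ at $0$. For this $r$, assume (A) with $\lambda_n=\lambda_c$, and assume $\mu_{j,n}-\mu_j=o(1/L)$ for $j\le r+1$. (These conditions hold almost surely for i.i.d. degrees.)

If $\kappa<0$, then Theorem 1(iii) holds. If $\kappa>0$, then for all small $\varepsilon>0$,
$$\mathbb P(\Lambda_n>\varepsilon n)\sim c_r\,m\,(\kappa/\mu_3^{r+1})^{1/(2r+1)}\,n^{-r/(2r+1)},$$
where $c_r\in(0,\infty)$ depends only on $r$.

*Proof.* The function $F$ is analytic. If it vanished identically, integration would give $G(1-u)=e^{\alpha u^2/2}(1-mu+mu^2/2)$. Then $G(-1)=e^{2\alpha}>1$, which is impossible.

Each $F_n^{(j)}(0)$ is a fixed polynomial in $\mu_{1,n},\dots,\mu_{j+1,n}$, so (B) holds with all $a_j=0$. Apply Theorem 1 and Brownian scaling. ∎

**Examples.** For $0<p\le5/18$, let $D$ take the values $0,2,6$ with probabilities $\frac16+2p,\ \frac56-3p,\ p$. Then $m=5/3$, $\alpha=24p$ and $\Delta=0$. The cubic coefficient in (1) is $\alpha(5-3\alpha)/6$. It vanishes at $p=5/72$, where the quartic coefficient is $175/216$. So the probability of a major outbreak is

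- of order $n^{-2/5}$ if $p<5/72$;
- of order $n^{-3/7}$ if $p=5/72$;
- exponentially small if $p>5/72$.

For Poisson degrees with the borderline mean $3/2$, we get $r=2$ and $\kappa=-9/16$, so the probability is exponentially small.

### 1.4 Method and conventions

The papers [1, 2] bound evoSI between two auxiliary epidemics. We instead describe evoSI itself by an exact Markov chain. In terms of two random clocks, its drift equations have an explicit solution. This gives one pathwise estimate, Proposition 6, from which all three parts of Theorem 1 follow.

Several ingredients have precedents. Up to a change of form, $F$ is the function found in [2] for the upper-bounding epidemic. The clock $u$ is the edge-based variable used for static graphs in [8, 9]. Rewired edges are counted separately in [3]. The three-stage outline of Section 4 follows [1]. The scales $n^{2r/(2r+1)}$ appear in Goldschmidt's work on critical hypergraphs [4].

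Throughout, $n$ is large. Constants $c,C>0$ do not depend on $n$ or on the parameters $\ell,\eta$ introduced below.

By (A) and Scheffé's lemma, $F_n^{(r+1)}\to F^{(r+1)}$ uniformly on $[0,1]$. Taylor's theorem and (B) give
$$F_n(u)=\sum_{j=1}^r(a_j+o(1))\tau^{r+1-j}u^j+(\kappa+e_n(u))u^{r+1},\qquad\lim_{\ell\downarrow0}\limsup_n\sup_{u\le\ell}|e_n(u)|=0.\tag{2}$$
Thus $nF_n(\tau s)/L\to f(s)$ locally uniformly, and
$$F_n^*(u):=\sup_{[0,u]}|F_n|\le C\ell^ru\qquad(u\le\ell,\ \tau\le\ell\le1).\tag{3}$$

## 2. An exact description of evoSI

### 2.1 The Markov chain

Rescale time so that the transmission rate is $1$ and the rewiring rate is $\beta_n$. Generate the graph by taking $m_nn/2$ labelled edges and attaching their ends to the half-edges by a uniform bijection. At any time, an end has one of three types:

- **I** if it is at an infected vertex;
- **O** if it is at a susceptible vertex and has never moved;
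- **U** if it is at a susceptible vertex and has moved.

Let $\mathcal S$ be the susceptible set and $S=|\mathcal S|$. Let $N$ and $V$ count the O-ends and U-ends. Only I-ends move, so $N=\sum_{i\in\mathcal S}d_i$. Let $X,Y,Z,A,B$ count the edges of types OO, OU, UU, OI, UI. Then
$$A=N-2X-Y,\qquad B=V-Y-2Z.\tag{4}$$

We use the filtration $(\mathcal F_t)$ that records $\mathcal S$, the types of all ends, and which edge acts at each event. It does not record where the O-ends and U-ends are.

**Lemma 4.** In this filtration, $\mathcal S$ and the types form a Markov chain with the following transitions.

- *O-infection.* Each $i\in\mathcal S$ is infected at rate $Ad_i/N$ through a uniformly chosen OI edge. The ends that become I are the O-end of that edge, a uniform $(d_i-1)$-subset of the other O-ends, and each U-end independently with probability $1/S$.
- *U-infection.* Each $i\in\mathcal S$ is infected at rate $B/S$ through a uniformly chosen UI edge. The ends that become I are the U-end of that edge, a uniform $d_i$-subset of the O-ends, and each other U-end independently with probability $1/S$.
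- *Rewiring.* At rate $\beta_nS/n$, each OI edge becomes OU and each UI edge becomes UU.

*Proof.* We claim that, given $\mathcal F_t$, the O-ends are attached by a uniform bijection to the original half-edges of $\mathcal S$, and that independently the U-ends are at i.i.d. uniform vertices of $\mathcal S$.

This holds at time $0$. The time, edge and kind of the next event depend only on the types, so they give no information about the locations. An end that is rewired into $\mathcal S$ lands uniformly there, independently of everything else. An infection reveals one vertex and the set of ends at it. Conditioning on this leaves a uniform bijection and i.i.d. uniform locations on the remaining vertices.

The claim follows by induction over events, and it gives the stated rates. ∎

Define two clocks, started at $0$, and their sum:
$$du=(1-u)\frac AN\,dt,\qquad dw=\frac BS\,dt,\qquad v=u+w .$$
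A susceptible vertex $i$ is then infected with intensity
$$d_i\,\frac{du}{1-u}+dw.\tag{5}$$

Let $T_\ell$ be the first time at which one of the following holds:

- $v=\ell$;
- $A+B=0$ (*extinction*);
- $S<n/2$ or $N<m_nn/2$ (*exit*).

Fix a small constant $\ell_0$, stop all processes at $T_{\ell_0}$, and put $v_*=v_{T_{\ell_0}}$. For $\ell\le\ell_0$ we have $v_{T_\ell}=\ell\wedge v_*$.

Let $\mathbf x=(S,N,V,X,Y,Z)$. Let $M$ be the compensated sum of the jumps of $\mathbf x$, and $M^*_t=\sup_{t'\le t}|M_{t'}|$. Our main observable is
$$W=A+\nu B,\qquad \nu=m_n/(1+\beta_n).$$
It is linear in $\mathbf x$ and vanishes exactly at extinction. Write $M^W$ for its martingale part. The expected number of loops at the initial vertex is $O(1/n)$, so $\mathbb EW_0\to m$.

Give each transition a *size* $\xi$. For a rewiring, $\xi=1$. For an infection of $i$, $\xi=1+d_i+b$, where $b$ is the number of non-transmitting U-ends at $i$. The jump of $\mathbf x$ is at most $C\xi$. Given the past and $i$, the variable $b$ is dominated by a $\mathrm{Bin}(m_nn,2/n)$ variable, so each of its exponential moments is bounded.

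**Lemma 5.**

(a) The compensator of $\sum\xi^2\mathbf 1_{\{\xi>y\}}$ grows by at most $\omega(y)\,n\,dv$. Here $\omega$ is bounded, independent of $n$, and tends to $0$ as $y\to\infty$.

(b) $cn\,dv\le d\langle M^W\rangle\le Cn\,dv$. The upper bound also holds for each coordinate of $M$.

(c) $d\langle M^W\rangle=(\sigma^2+o(1))n\,du+O(n)\,dw$. The $o(1)$ tends to zero as $n\to\infty$, $u\to0$ and $\mathbf x/n\to\mathbf x^0:=(1,m,0,m/2,0,0)$.

*Proof.* Rewirings have intensity between $cn\,dv$ and $Cn\,dv$, and they change $W$ by $-1$ or $-\nu$. Together with (5) and the uniform integrability of $D_n^3$, this gives (a) and (b).

In the limit in (c), only $o(n)$ vertices are infected, $2X/N\to1$, and $V/S\to0$. So an O-infection of a vertex of fixed degree $d$ changes $W$ by $d-2$ with probability $1-o(1)$. By (a), O-infections contribute $(\mathbb E[D(D-2)^2]+o(1))n\,du$.

Rewirings of OI edges contribute $(\alpha+o(1))n\,du$, and $\alpha=\mathbb E[D(D-2)]$. These two constants sum to $\mu_3$. The remaining transitions contribute $O(n)\,dw$. ∎

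### 2.2 Solving the drift equations

Until the end of the proof of Proposition 6, we write $G,m,\alpha,\beta$ for $G_n,m_n,\alpha_n,\beta_n$. Put
$$\theta=1-u,\qquad g=e^{-w}G(\theta),\qquad h=e^{-w}G'(\theta),$$
$$N_2=\sum_{i\in\mathcal S}d_i(d_i-1),\qquad \bar N_2=\theta^2e^{-w}G''(\theta).$$

In an O-infection, a given non-transmitting O-end becomes I with probability $N_2/(N(N-1))$, and a given U-end with probability $1/S$. In a U-infection, every non-transmitting O-end or U-end becomes I with probability $1/S$. In both cases, two given non-transmitting ends both become I with probability $O(n^{-2})$, because $\sum_i d_i^3=O(n)$.

Since $A\,dt=N\,du/\theta$ and $B\,dt=S\,dw$, we obtain
$$d\mathbf x=\Gamma_1\frac{du}\theta+\Gamma_2\,dw+O(dv)+dM,\tag{6}$$
with $\Gamma_1,\Gamma_2$ as in the following table. The last column defines a function $\bar{\mathbf x}(u,w)$.

| | $\Gamma_1$ | $\Gamma_2$ | $\bar{\mathbf x}$ |
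|---|---|---|---|
| $S$ | $-N$ | $-S$ | $g$ |
| $N$ | $-N-N_2$ | $-N$ | $\theta h$ |
| $V$ | $N(\beta S/n-V/S)$ | $\beta S^2/n-S-V$ | $g(\beta(1-g)-w)$ |
| $X$ | $-2XN_2/N$ | $-2X$ | $h^2/(2m)$ |
| $Y$ | $N(\beta S/n-Y/S)-YN_2/N$ | $-2Y$ | $\beta ugh$ |
| $Z$ | $-2ZN/S$ | $\beta S^2/n-2Z$ | $\beta wg^2$ |

We have $\partial_ug=-h$, $\partial_uh=-\bar N_2/\theta^2$, $\partial_wg=-g$ and $\partial_wh=-h$. Substituting in each row gives
$$n\,\partial_u\bar{\mathbf x}=\theta^{-1}\Gamma_1(n\bar{\mathbf x},n\bar N_2),\qquad n\,\partial_w\bar{\mathbf x}=\Gamma_2(n\bar{\mathbf x}).\tag{7}$$
So $n\bar{\mathbf x}(u,w)$ solves the drift equations whatever the relative speed of the two clocks.

Define the increasing processes
$$J_t=\int_0^t|N_2-n\bar N_2|\,du,\qquad\Phi_t=1+d_{\max}+M_t^*+nF_n^*(u_t),\qquad\mathcal E_t=v_t\Phi_t+J_t .$$

**Proposition 6.** If $\ell_0$ is small enough, then pathwise, for all $t\le T_{\ell_0}$,
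$$|W_t-W_0-nF_n(u_t)-M_t^W|\le C\mathcal E_t,\tag{8}$$
$$|\mathbf x_t-n\bar{\mathbf x}(u_t,w_t)|+n\,|w_t-\alpha u_t^2/2|\le C(\Phi_t+J_t).\tag{9}$$

*Proof.* Let $\zeta=\mathbf x-n\bar{\mathbf x}(u,w)$, so that $|\zeta_0|\le C(1+d_{\max})$. The functions $\Gamma_1,\Gamma_2$ are uniformly Lipschitz in $(\mathbf x,N_2)$ on the region where $S,N\ge cn$ and all coordinates are $O(n)$. By (6), (7) and Gronwall's inequality,
$$|\zeta_t|\le C(\Phi_t+J_t),\qquad|\zeta_t-\zeta_0-M_t|\le C\mathcal E_t.\tag{10}$$

Applying the linear maps (4) to $\bar{\mathbf x}$ gives
$$\bar A=\frac hm\,(m\theta-h-\alpha ug),\qquad\bar B=g\big(\beta(1-g)-w-\beta uh-2\beta wg\big).$$
On the parabola $w=\alpha u^2/2$ we have $h+\alpha ug=m\theta-F_n(u)$. This quantity is also minus the derivative of $g$ along the parabola. Hence $1-g=mu-mu^2/2-\int_0^uF_n$ there. Substitution gives
$$\bar A=\frac hmF_n(u),\qquad\bar B=\beta g\Big(uF_n(u)-\int_0^uF_n\Big)\qquad\text{when }w=\alpha u^2/2 .$$

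Next, $\partial_w\bar A=m+O(v)$ and $\partial_w\bar B=-(1+\beta)+O(v)$. By the choice of $\nu$, we get $\partial_w(\bar A+\nu\bar B)=O(v)$. With $y=w-\alpha u^2/2$, it follows that
$$\bar A+\nu\bar B=F_n(u)+O\big(v(F_n^*(u)+|y|)\big),\qquad|y|\le C\big(|\bar B|+F_n^*(u)\big).$$

Now $n|\bar B|\le B+C|\zeta|\le C(W+|\zeta|)$. Writing $\zeta^W=W-n(\bar A+\nu\bar B)$, we get
$$W=nF_n(u)+\zeta^W+O\big(v(nF_n^*(u)+W+|\zeta|)\big).\tag{11}$$
For small $\ell_0$ the term $O(vW)$ can be absorbed on the left. So $W\le C(nF_n^*(u)+|\zeta|)$, and the same bound holds for $n|y|$. With (10), this proves (9).

Finally, $\zeta^W$ is a linear function of $\zeta$ and $\zeta_0^W=W_0$. So (10) and (11) give (8). ∎

**Lemma 7.** For every $\delta>0$ there is $\delta'>0$ with the following property. Suppose $n>1/\delta'$, $\ell<\delta'$ and $\Phi_{T_\ell}+J_{T_\ell}\le\delta'n\ell$. Then no exit occurs by time $T_\ell$, and on $[0,T_\ell]$,
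$$w\le\delta\ell,\qquad|\mathbf x/n-\mathbf x^0|\le\delta,\qquad|n-S-mnv|\le\delta n\ell,\qquad|\langle M^W\rangle-\sigma^2nv|\le\delta n\ell .$$

*Proof.* The first three bounds follow from (9) and $1-g=m_nu+O(w+u^2)$. The second bound excludes an exit. The last follows from the first two and Lemma 5(c). ∎

## 3. Bounding the error

For $\tau\le\ell\le\ell_0$, define
$$\gamma=\gamma(\ell)=\max\Big\{\sqrt\ell,\ \sup_n\mathbb E\big[D_n^{r+2};D_n>\ell^{-1/2}\big]^{1/(r+2)}\Big\},\qquad K=\gamma/\ell .$$
By (A), $\gamma\downarrow0$ as $\ell\downarrow0$, and we may assume $\gamma\le1$. Also $K\ge\ell^{-1/2}$, so $\sum_{d_i>K}d_i^{r+2}\le n\gamma^{r+2}$. Since $n\ell^{r+2}\ge n\ell^{2r+1}\ge1$, we obtain
$$\max\Big\{d_{\max},\sum_{d_i>K}d_i\Big\}\le\gamma n\ell^{r+1},\qquad\max\Big\{K^2,\sum_{d_i>K}d_i^2\Big\}\le\gamma n\ell^r.\tag{12}$$

For $y\in[0,\ell]$, let
$$H_t^y=\sum_{i\in\mathcal S_0,\ d_i\le K}d_i(d_i-1)(1-y)^{d_i}\Big(\mathbf 1_{\{i\in\mathcal S_t\}}(1-u_t)^{-d_i}e^{w_t}-1\Big),$$
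stopped at $T_\ell$ or when $u$ reaches $y$, whichever is first. By (5), the summands are martingales, and they have no common jumps. Since $1-y\le1-u_t$ before stopping and $\sum_i d_i^3=O(n)$,
$$|H^y|\le Cn,\qquad|H^y_t-H^y_{t-}|\le CK^2,\qquad\langle H^y\rangle_t\le CK^2nv_t.\tag{13}$$

When $u$ reaches $y$, the vertices in this sum contribute exactly $e^{-w}H^y$ to $N_2-n\bar N_2$. By (12), the other vertices contribute at most $2\gamma n\ell^r$ in absolute value. Therefore
$$J_t\le2\gamma n\ell^ru_t+\int_0^{u_t}|H_t^y|\,dy\qquad(t\le T_\ell).\tag{14}$$

The next bounds are proportional to $\mathbb Ev_T$. This is what lets us use them on the rare event that the epidemic survives.

**Lemma 8.** There is a constant $C_1$ such that, for $\tau\le\ell\le\ell_0$ and every stopping time $T\le T_\ell$,
$$\mathbb E(M_T^*)^2\le Cn\,\mathbb Ev_T,\qquad\mathbb E\big(\mathcal E_T-C_1\gamma n\ell^rv_T\big)_+\le C\gamma\sqrt{n/\ell}\;\mathbb Ev_T .$$
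In particular, $\mathbb E\mathcal E_T\le C\gamma n\ell^r\,\mathbb Ev_T$.

*Proof.* The first bound is Doob's inequality with Lemma 5(b). By (3) and (12),
$$1+d_{\max}+nF_n^*(u_T)\le Cn\ell^{r+1}\le C\gamma n\ell^r.$$
In view of (14), two terms remain. By Cauchy–Schwarz and $v_T^2\le\ell v_T$, we have $\mathbb E[v_TM_T^*]\le C\sqrt{n\ell}\,\mathbb Ev_T$. By (13) and two applications of Cauchy–Schwarz,
$$\mathbb E\int_0^{u_T}|H_T^y|\,dy\le(CK^2n\,\mathbb Ev_T)^{1/2}\int_0^\ell\mathbb P(u_T>y)^{1/2}dy\le CK\sqrt{n\ell}\;\mathbb Ev_T .$$
Finally, $K\ge1$ and $K\sqrt{n\ell}=\gamma\sqrt{n/\ell}\le\gamma n\ell^r$. ∎

## 4. Proof of Theorem 1(i) and (ii)

### 4.1 The Brownian problem

For $x\ge0$ and $0\le s_0<Q$, let
$$p_Q(x,s_0)=\mathbb P\big(x+f(s_0+s)-f(s_0)+\sigma\mathcal B_s>0\text{ for all }s\in[0,Q-s_0]\big).$$

**Lemma 9.** The ratio $p_Q(x,s_0)/x$ extends to a positive, jointly continuous function of $(x,s_0,Q)$ on $\{x\ge0,\ 0\le s_0<Q<\infty\}$. In particular, $\Psi$ is positive and continuous on $(0,\infty)$. If $\kappa>0$, then $\Psi(\infty)=\lim_{Q\to\infty}\Psi(Q)\in(0,\infty)$.

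*Proof.* Put $Q'=Q-s_0$ and $\phi(s)=f'(s_0+s)/\sigma$. Let $R$ be the modulus of a three-dimensional Brownian motion started at $(x/\sigma,0,0)$. This is the Doob transform of Brownian motion killed at $0$. So the Cameron–Martin formula gives
$$\frac{p_Q(x,s_0)}x=\frac1\sigma\,\mathbb E\Big[\frac1{R_{Q'}}\exp\Big(\phi(Q')R_{Q'}-\phi(0)R_0-\int_0^{Q'}\big(\phi'R+\tfrac12\phi^2\big)ds\Big)\Big].$$
Locally uniformly in the parameters, $1/R_{Q'}$ has a bounded second moment and $\sup_{[0,Q']}R$ has bounded exponential moments of every order. The integrand is therefore uniformly integrable, and continuity follows.

Now let $\kappa>0$. Inserting $\mathbf 1_{\{R_1\ge1\}}$ in the formula for $p_1(x,0)$ shows that, for small $x$, the path survives to time $1$ and ends above $\sigma$ with probability at least $cx$. From there it survives forever with probability bounded below, since $f(s)/s\to\infty$. Thus $p_\infty(x,0)\ge c'x$. Also,
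$$0\le p_Q(x,0)-p_\infty(x,0)\le p_1(x,0)\,\mathbb P\big(f(s)-f(1)+\sigma\mathcal B_{s-1}\le0\text{ for some }s\ge Q\big).$$
Divide by $x$, let $x\downarrow0$, and then let $Q\to\infty$. ∎

### 4.2 The start of the epidemic

For a small fixed $\eta>0$, let
$$T=T_{\eta\tau}\wedge\inf\{t:W_t\ge\eta L\text{ or }\mathcal E_t\ge\eta L\}.$$

**Lemma 10.** As $n\to\infty$,
$$\mathbb Ev_T\le C\eta L/n,\qquad\mathbb EW_T=m+O(\eta)+o(1),$$
$$\mathbb E[W_T;W_T>2\eta L]=o(1),\qquad\mathbb P(W_T>0)\le C/(\eta L).$$

*Proof.* Put $\chi=(n/L)\,\mathbb Ev_T$. By (3) and Lemma 8 with $\ell=\tau$,
$$n\,\mathbb E|F_n(u_T)|\le C\chi,\qquad\mathbb E\mathcal E_T=o(1)\chi.\tag{15}$$
Since $W_T\ge0$ and $\mathbb EM_T^W=0$, estimate (8) gives
$$\mathbb E|M_T^W|=2\,\mathbb E(M_T^W)_-\le C(1+\chi).$$

By (12), $W_0\le d_{\max}=o(L)$. So (8) and (3) give $|M^W|\le C\eta L$ before $T$. Allowing for a jump at $T$,
$$(M_T^W)^2\le C\eta L\,|M_T^W|+C\sum_{t\le T}\xi^2\mathbf 1_{\{\xi>\eta L\}} .$$
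Take expectations, use Lemma 5(a) and (b), and divide by $L$. The result is $c\chi\le C\eta(1+\chi)+o(1)\chi$. For small $\eta$ this gives $\chi\le C\eta$, which is the first claim. The second follows by taking expectations in (8) and using (15).

If $W_T>2\eta L$, the last jump of $W$ is at least $W_T/2$. By Lemma 5(a),
$$\mathbb E[W_T;W_T>2\eta L]\le C(\eta L)^{-1}\omega(c\eta L)\,n\,\mathbb Ev_T=o(1).$$

If $W_T>0$, then $W_T\ge\eta L$, or $v_T=\eta\tau$, or $\mathcal E_T\ge\eta L$, or an exit has occurred. By Markov's inequality, each of the first three events has probability at most $C/(\eta L)$. By (9), an exit forces $M_T^*+J_T\ge cn$. This has probability $O(1/n)$ by Lemma 8. ∎

Taking one fixed value of $\eta$, and using $L/n=\tau/L$, we get
$$\mathbb Ev_{T_\ell}\le\mathbb Ev_T+\ell\,\mathbb P(W_T>0)\le C\ell/L\qquad(\tau\le\ell\le\ell_0).\tag{16}$$

### 4.3 The diffusive stage

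**Proposition 11.** For every $Q\in(0,\infty)$, $\;L\,\mathbb P(v_*>Q\tau)\to m\Psi(Q)$.

*Proof.* Let $\ell=(Q+1)\tau$. By Lemma 8 and (16), the event
$$\Omega=\{\mathcal E_{T_\ell}\le\sqrt\gamma\,L,\ M_{T_\ell}^*\le L^{3/2}\}$$
has probability $1-o(1/L)$. On $\Omega$, Lemma 7 applies. So there is no exit, and uniformly on $[0,T_\ell]$,
$$u=v+o(\tau),\qquad n-S=mnv+o(L^2),\qquad\langle M^W\rangle=\sigma^2nv+o(L^2).\tag{17}$$

Fix a small $\eta<Q$ and take $T$ as in Lemma 10. Put $x_n=W_T/L$ and $s_n=v_T/\tau\le\eta$. By that lemma, the event $\mathcal A=\{W_T>0\}$ has probability of exact order $1/L$, and $\mathbb P(x_n>2\eta)=o(1/L)$.

Let $t(s)=T_\ell\wedge\inf\{t:v_t\ge v_T+s\tau\}$ and
$$\widehat M_s=(M^W_{t(s)}-M_T^W)/L .$$
After the time $s_*=(v_{T_\ell}-v_T)/\tau$, continue $\widehat M$ by an independent copy of $\sigma\mathcal B$.

Condition on any $\mathcal F_T$-measurable subset of $\mathcal A$ whose probability has order $1/L$. Then $\widehat M$ is a martingale with continuous bracket. By (17), $\langle\widehat M\rangle_s\to\sigma^2s$ in probability. By Lemma 5(a), its largest squared jump on a bounded interval has expectation tending to $0$. These are the hypotheses of the martingale central limit theorem [7, Theorem 7.1.4], so $\widehat M\Rightarrow\sigma\mathcal B$. The subset was arbitrary, so given $\mathcal A$, the process $\widehat M$ is asymptotically independent of $(x_n,s_n)$.

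Put $P_n(s)=x_n+f(s_n+s)-f(s_n)+\widehat M_s$. On $\Omega$, estimates (2), (8) and (17) give $W_{t(s)}/L=P_n(s)+o(1)$ uniformly for $s\le s_*$. Hence:

- if $v_*>Q\tau$, then $\inf_{[0,Q-s_n]}P_n\ge-o(1)$;
- if $v_*\le Q\tau$, then extinction has occurred and $\inf_{[0,Q-s_n]}P_n\le o(1)$.

By the continuity in Lemma 9, subsequential limits of this infimum have no atom at $0$. Therefore
$$L\,\mathbb P(v_*>Q\tau)=L\,\mathbb E\big[p_Q(x_n,s_n);\,0<x_n\le2\eta\big]+o(1).$$
As $\eta\downarrow0$, $p_Q(x,s_0)/x\to\Psi(Q)$ uniformly for $x\le2\eta$ and $s_0\le\eta$. By Lemma 10, $L\,\mathbb E[x_n;x_n\le2\eta]=m+O(\eta)+o(1)$. Let $n\to\infty$ and then $\eta\downarrow0$. ∎

**Proof of Theorem 1(i).** Work on $\Omega$ and use (17). If $v_*\le Q\tau$, then $\Lambda_n\le(mQ+o(1))L^2$. If $v_*>Q\tau$, then $\Lambda_n\ge(mQ-o(1))L^2$. Apply Proposition 11 with $Q$ on either side of $y/m$, and use the continuity of $\Psi$. ∎

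### 4.4 Growth to linear size

**Proof of Theorem 1(ii).** Choose a small $\delta>0$, and then a small $\ell_1>0$, both independent of $Q$. By (2), we can arrange that $C_1\gamma(\ell_1)\le\delta/3$ and that, for all large $Q$ and $n$,
$$F_n(u)\ge\kappa u^{r+1}/2\qquad(Q\tau/2\le u\le\ell_1).$$

Consider the scales $\ell=2^jQ\tau\le\ell_1$ with $j\ge1$. By Lemma 8 and (16),
$$\mathbb P\big(M_{T_\ell}^*+\mathcal E_{T_\ell}>\delta n\ell^{r+1}\big)\le\frac{C_\delta}{L\sqrt{n\ell^{2r+1}}}=\frac{C_\delta}L(2^jQ)^{-r-1/2}.$$
The union of these events has probability at most $C_\delta Q^{-r-1/2}/L$.

Outside this union, $\Phi_{T_\ell}+J_{T_\ell}\le Cn\ell^{r+1}\le C\ell_1\cdot n\ell$ at every scale, so Lemma 7 applies. Suppose $v_*\in[\ell/2,\ell)$ for one of the scales. Then $T_\ell$ is an extinction time and $u_{T_\ell}\ge\ell/4$. By (8),
$$0=W_{T_\ell}\ge\tfrac12\kappa n(\ell/4)^{r+1}-C\delta n\ell^{r+1},$$
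which is false for small $\delta$.

So, outside the union, $v_*>Q\tau$ implies that $v$ reaches the largest scale, which exceeds $\ell_1/2$. Lemma 7 then gives $\Lambda_n>\varepsilon_0n$ with $\varepsilon_0=m\ell_1/4$. For $\varepsilon<\varepsilon_0$, Proposition 11 and part (i) now yield
$$m\Psi(Q)-C_\delta Q^{-r-1/2}\le\liminf_nL\,\mathbb P(\Lambda_n>\varepsilon n)\le\limsup_nL\,\mathbb P(\Lambda_n>\varepsilon n)\le m\Psi(Q).$$
Let $Q\to\infty$ and apply Lemma 9. ∎

## 5. Proof of Theorem 1(iii)

Now $\kappa<0$, and $\ell$ is small and independent of $n$. In this section $o(1)$ denotes a deterministic quantity that vanishes when $n\to\infty$ and then $\ell\downarrow0$. Put
$$\mathfrak a=n\ell^{r+1},\qquad\mathfrak b=n\ell^{2r+1}.$$
We shall prove that
$$\mathbb P(v_*\ge\ell)=\exp\Big(-\Big(\frac{\kappa^2}{2\sigma^2}+o(1)\Big)\mathfrak b\Big).\tag{18}$$

### 5.1 Exponential error bounds

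Call an infection *heavy* if $d_i>K$ and $b\le d_i$. Let $\widetilde M$ be the compensated sum of all the other jumps of $\mathbf x$. A heavy infection has $\xi\le3d_i$, and each vertex is infected at most once. So (5) and (12) give
$$|M-\widetilde M|\le C\gamma\mathfrak a\quad\text{on }[0,T_\ell].\tag{19}$$

Every other infection has $\xi\le1+(d_i\wedge K)+2b$. Thus, for $|q|\le1/K$, the compensator of $\sum\xi^3e^{C|q|\xi}$ over non-heavy transitions grows by at most $CKn\,dv$. Expanding the compensator in the exponential martingale shows that
$$\exp\Big(q\widetilde M_t^W-\tfrac12q^2\langle M^W\rangle_t-C|q|^3Knv_t\Big)\tag{20}$$
is a supermartingale. The same holds for each coordinate of $\widetilde M$. Taking $q=\pm c\gamma^{-1/2}\ell^r$ and using the maximal inequality,
$$\mathbb P\big(\widetilde M_{T_\ell}^*>\mathfrak a/\sqrt\gamma\big)\le Ce^{-c\mathfrak b/\gamma}.$$

Bernstein's inequality says that a martingale $H$ started at $0$, with jumps at most $j$ and bracket at most $s$, satisfies $\mathbb P(|H_t|>x)\le2\exp(-x^2/(2s+2jx/3))$. With (13), it gives
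$$\mathbb P\big(|H^y_{T_\ell}|>\sqrt\gamma\,n\ell^r\big)\le2e^{-c\mathfrak b/\gamma}.$$
Apply Markov's inequality to $\int_0^\ell(|H^y_{T_\ell}|-\sqrt\gamma\,n\ell^r)_+\,dy$, using $|H^y|\le Cn$. By (14), the event
$$\mathcal G_\ell=\big\{\widetilde M^*_{T_\ell}\le\mathfrak a/\sqrt\gamma,\ \ J_{T_\ell}\le4\sqrt\gamma\,\mathfrak a\big\}$$
then satisfies
$$\mathbb P(\mathcal G_\ell^c)\le C_\ell\,e^{-c\mathfrak b/\gamma}.\tag{21}$$
For small $\ell$, this is negligible compared with the right side of (18).

On $\mathcal G_\ell$ we have $\Phi_{T_\ell}\le C\mathfrak a/\sqrt\gamma$. Since $\ell\le\gamma^2$, it follows that $\mathcal E_{T_\ell}=o(\mathfrak a)$ and $\Phi_{T_\ell}+J_{T_\ell}=o(n\ell)$. So Lemma 7 applies on $\mathcal G_\ell$.

### 5.2 The upper bound in (18)

On $\mathcal G_\ell\cap\{v_*\ge\ell\}$, Lemma 7 and (2) give
$$nF_n(u_{T_\ell})=(\kappa+o(1))\mathfrak a,\qquad\langle M^W\rangle_{T_\ell}=(\sigma^2+o(1))n\ell .$$
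Since $W_{T_\ell}\ge0$ and $W_0\le\gamma\mathfrak a$, estimates (8) and (19) force $\widetilde M^W_{T_\ell}\ge(|\kappa|-o(1))\mathfrak a$.

Use (20) with $q=|\kappa|\ell^r/\sigma^2$. The cubic term is $O(\gamma\mathfrak b)$. On this event the supermartingale is therefore at least $\exp((\kappa^2/(2\sigma^2)-o(1))\mathfrak b)$ at time $T_\ell$. Markov's inequality and (21) prove the upper bound.

### 5.3 The lower bound in (18)

Fix $z>|\kappa|/\sigma^2$; constants may now depend on $z$. Fix $d\ge3$ with $\mathbb P(D=d)>0$. Put $q=z\ell^r$ and $\delta=\ell^{2r+2}$. We condition on $\{W_0>0\}$, whose probability is bounded below.

Define a new law $\mathbb Q$ up to time $T_\ell$ by multiplying the rate of each transition by a factor $\varphi$.

- *First stage, $v<\delta$.* Set $\varphi=1$ for O-infections of a vertex of degree $d$ whose other $d-1$ ends lie in distinct OO edges. Set $\varphi=0$ for all other transitions.
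- *Second stage, $v\ge\delta$.* For a transition that changes $W$ by $j$, set $\varphi=1+qj\mathbf 1_{\{|j|\le K\}}$. Here $qK\le z\gamma=o(1)$.

The symbols $M$, $H^y$ and $\langle M^W\rangle$ denote the same functionals of the path as before, so the pathwise estimates remain valid. We write $o_{\mathbb Q}(\cdot)$ for errors that are negligible in $\mathbb Q$-probability as $n\to\infty$ with $\ell$ fixed, uniformly in $t\le T_\ell$.

*Step 1: the first stage.* No U-ends are created, and every transition raises $W$ by $d-2\ge1$. The total intensity is at most $Cn\,dv$, so with high probability at most $C\delta n$ transitions occur. As $\delta$ is small, the intensity then stays above $cn\,dv$. So with high probability this stage ends at a time $t_0$ with $u_{t_0}=v_{t_0}=\delta$ and $W_{t_0}\ge c\delta n$.

*Step 2: the errors.* Under $\mathbb Q$, each of $M$ and $H^y$ is the sum of a drift and a martingale with bracket at most $C_\ell n$. In the first stage, both drifts are at most $Cn\,dv$ in absolute value. In the second stage, the drift of $M$ is at most $Cqn\,dv$ by Lemma 5(a). The drift of $H^y$ is at most $CqKn\,dv$, because each rate changes by a factor $1+O(qK)$ and $\sum_i d_i^3=O(n)$.

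Using (3), (14), Doob's inequality and $qK\ell=z\gamma\ell^r$, we get
$$\Phi_t\le Cn(\delta+\ell^rv_t)+o_{\mathbb Q}(n),\qquad\mathcal E_t\le C\gamma n\ell^rv_t+o_{\mathbb Q}(n).$$
Hence, with high probability, Lemma 7 applies and (9) gives $w_t\le u_t+C\delta$.

*Step 3: survival.* By Lemma 5(a) and (c), the drift of $M^W$ in the second stage is at least $qn(\sigma^2du-o(1)\,dv)$. By (2), $|F_n(u)|\le(|\kappa|+o(1))\ell^ru$ for $u\le\ell$. Apply (8) at $t_0$ and at $t\in[t_0,T_\ell]$. For small $\ell$, this gives
$$\begin{aligned}W_t/n&\ge c\delta+q\sigma^2(u_t-\delta)-|\kappa|\ell^r(u_t+\delta)-o(1)\ell^rv_t-o_{\mathbb Q}(1)\\&\ge c\delta/2+\big(z\sigma^2-|\kappa|-o(1)\big)\ell^ru_t-o_{\mathbb Q}(1).\end{aligned}$$
So with high probability there is neither extinction nor exit. That is, $\mathbb Q(v_{T_\ell}=\ell)\to1$.

*Step 4: the cost.* Let $\mathcal H$ be the relative entropy of $\mathbb Q$ with respect to $\mathbb P(\cdot\mid W_0>0)$ on $\mathcal F_{T_\ell}$. It is the $\mathbb Q$-expectation of the integral of $\varphi\log\varphi-\varphi+1$ against the original intensities. Therefore
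$$\mathcal H\le C\delta n+\tfrac12(1+o(1))\,q^2\,\mathbb E_{\mathbb Q}\langle M^W\rangle_{T_\ell}\le\big(z^2\sigma^2/2+o(1)\big)\mathfrak b .$$
Here we used Lemma 7, the deterministic bound $\langle M^W\rangle_{T_\ell}\le Cn\ell$, and $\delta n=\ell\mathfrak b$.

For every $E\in\mathcal F_{T_\ell}$, the entropy inequality gives
$$-\,\mathbb Q(E)\log\mathbb P(E\mid W_0>0)\le\mathcal H+\log2 .$$
Take $E=\{v_{T_\ell}=\ell\}=\{v_*\ge\ell\}$. Since $z>|\kappa|/\sigma^2$ was arbitrary, this proves the lower bound in (18).

### 5.4 Conclusion

Fix $\eta\in(0,1)$ and put $\ell_\pm=(1\pm\eta)\varepsilon/m$. By Lemma 7, for small $\varepsilon$ and large $n$,
$$\{v_*\ge\ell_+\}\cap\mathcal G_{\ell_+}\subset\{\Lambda_n>\varepsilon n\}\subset\{v_*\ge\ell_-\}\cup\mathcal G_{\ell_-}^c .$$
Apply (18) and (21), and let $n\to\infty$, then $\varepsilon\downarrow0$, then $\eta\downarrow0$. This proves the limit in Theorem 1(iii). Exponential decay for every $\varepsilon>0$ follows by monotonicity in $\varepsilon$. ∎
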